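\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\K}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Convergent normalization of first integrals]
{Convergent normalization of the generalized rational first integrals
of analytic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that near any singularity of an analytic differential system
there are analytic coordinates in which all the generalized rational
first integrals are first integrals of the semisimple part of the
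linearization. Nothing is assumed about the eigenvalues or the number of
first integrals, and the Poincar\'e--Dulac normalization may diverge.
This strengthens the theorem of Cong, Llibre and Zhang, which bounds the
number of independent first integrals by the rank of the resonant
lattice. We deduce the optimal bound for each linear part, and an
analytic normal form for the systems that attain their bound. Darboux
first integrals and periodic orbits are also treated. The proofs rest on
an approximation lemma which turns formal diagonal symmetries of
convergent series into convergent ones.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Resonances restrict the first integrals that a differential system can
have near a singularity. This paper shows that the restriction concerns
the form of the first integrals, in convergent coordinates, as well as
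their number.

Let
\begin{equation}\label{e1}
\dot x=f(x)=Ax+O(|x|^2),\qquad x\in(\C^n,0),
\end{equation}
be an analytic differential system, and let $\X$ be its vector field. We
take $A$ in lower triangular Jordan form and write $A=A_s+A_n$, where
$A_s=\diag(\lambda_1,\ldots,\lambda_n)$. In whichever coordinates are in
use, $\X_s$ denotes the diagonal field
$\sum_i\lambda_ix_i\partial_{x_i}$.

Let $\OO=\C\{x\}$. A {\it generalized rational function} is a
meromorphic germ $F=G/H$ with $G,H\in\OO$. It is a {\it first integral}
if $\X F=0$. Such functions are {\it functionally independent} if their
differentials are linearly independent at a generic point. We write
$m(\X)$ for the largest number of functionally independent generalized
rational first integrals. With $\Z^+=\{0,1,2,\ldots\}$, set
\[
\Lambda=\{\mathbf k\in\Z^n:\ \langle\mathbf k,\lambda\rangle=0\},
\qquad \Lambda_+=\Lambda\cap(\Z^+)^n,
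\]
and let $r$ and $r_+$ be the dimensions of the linear spans of these two
sets.

Poincar\'e \cite{Po} showed that there is no non--constant analytic
first integral when $r_+=0$. In 2007 Shi \cite{Sh} proved the analogous
statement for rational first integrals when $r=0$. In 2008 Chen, Yi and
Zhang \cite{CYZ} bounded the number of independent analytic first
integrals by $r_+$. In 2011 Cong, Llibre and Zhang \cite[Theorem 1]{CLZ}
obtained the following.

\smallskip
\noindent{\bf Cong--Llibre--Zhang Theorem.} {\it Every system \eqref{e1}
satisfies $m(\X)\le r$.}
\smallskip

These bounds have a formal explanation. A change of variables is {\it
near--identity} if it has the form $x=y+O(|y|^2)$. By the
Poincar\'e--Dulac theorem, a formal near--identity change brings $\X$ to
{\it normal form}, that is, makes it commute with $\X_s$. In these formal
coordinates every first integral is a first integral of $\X_s$; see
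Walcher \cite{Wa}, Llibre, Pantazi and Walcher \cite{LPW}, and Zung
\cite[Lemma 2.1]{Zu18}. In 2025 Romanovski and Walcher \cite{RW}
characterized the normal forms with the maximal number of formally
meromorphic first integrals.

The normalizing transformation diverges in general. It can be chosen
convergent under the arithmetic and algebraic conditions of Bruno
\cite{Br}, or when the system is integrable, in the sense that it has a
total of $n$ independent first integrals and commuting fields; see Zung
\cite{Zu02,Zu18} and Zhang \cite{Zh}. In 2016 Du, Romanovski and Zhang
\cite{DRZ} obtained convergence for systems with $r_+$ independent
analytic first integrals, under an additional condition.

We show that no hypothesis is needed if one normalizes the first
integrals instead of the vector field. The {\it weight} of the monomial
$x^{\mathbf k}$ is $\langle\mathbf k,\lambda\rangle$. A series $g$ is
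{\it $\lambda$--homogeneous of weight $w$} if all its monomials have
weight $w$, or equivalently if $\X_sg=wg$. A generalized rational
function is {\it resonant} if it is a quotient of two convergent
$\lambda$--homogeneous series of the same weight. A {\it Darboux first
integral} is a multivalued function
\begin{equation}\label{e2}
\Phi=G_1^{a_1}\cdots G_s^{a_s}\exp(G/H),\qquad
G_i,G,H\in\OO,\quad a_i\in\C,
\end{equation}
such that $\X\Phi=0$. An ideal $I\subset\OO$ is {\it invariant} if
$\X I\subset I$.

\begin{theorem}\label{t1}
Consider any analytic system \eqref{e1} and any finite, possibly empty,
family of invariant ideals. There is a convergent near--identity change
$x=\phi(y)$ after which the following statements hold.
\begin{itemize}
\item[$(a)$] Every generalized rational first integral is resonant. In
particular it is a first integral of the system $\dot y=A_sy$.
\item[$(b)$] Every Darboux first integral $\Phi$ satisfies
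$\X_s\Phi=c\,\Phi$ for some $c\in\C$.
\item[$(c)$] Each of the given ideals is generated by convergent
$\lambda$--homogeneous series.
\end{itemize}
The map $\phi$ can be chosen to agree with a given formal normalizing
transformation up to any prescribed order.
\end{theorem}

Statement $(a)$ contains the Cong--Llibre--Zhang Theorem, since at most
$r$ resonant functions are functionally independent. It also gives the
optimal bound for each matrix $A$, and it identifies the cases of
equality in \cite{CLZ} and \cite{CYZ}. Put $\varepsilon(A)=0$ if $A$ is
diagonalizable, and $\varepsilon(A)=1$ otherwise.

\begin{theorem}\label{t2}
For every analytic system \eqref{e1} the following statements hold.
\begin{itemize}
\item[$(a)$] $m(\X)\le r-\varepsilon(A)$, and equality holds for
$\dot x=Ax$.
\item[$(b)$] $m(\X)=r$ if and only if, after a convergent near--identity
change, all the monomials $y^{\mathbf k}$ with $\mathbf k\in\Lambda$ are
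first integrals.
\item[$(c)$] There are $r_+$ functionally independent analytic first
integrals if and only if, after a convergent near--identity change, all
the monomials $y^{\mathbf k}$ with $\mathbf k\in\Lambda_+$ are first
integrals.
\end{itemize}
\end{theorem}

Statement $(a)$ is the easy part, and it can also be derived from the
lemma of Ziglin \cite{Zi} used in \cite{CLZ}. The substance of $(b)$ and
$(c)$ is that the coordinates converge, for every value of the rank and
without any small divisor condition.

Next we consider Darboux integrability. Its effect on normalization was
studied by Llibre, Walcher and Zhang \cite{LWZ}. Zung \cite{Zu18} points
out that his convergence proof does not extend to Darboux first
integrals. We show that convergence does hold once a change of time is
allowed.

\begin{theorem}\label{t3}
Suppose that system \eqref{e1} has $n-1$ functionally independent Darboux
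first integrals. Then there is $u\in\OO$ with $u(0)=1$ such that a
convergent near--identity change brings $u\X$ to normal form.
\end{theorem}

Finally let $P(x)=Bx+O(|x|^2)$ be an analytic diffeomorphism of
$(\C^n,0)$, with $B$ in lower triangular Jordan form and with semisimple
part $B_s=\diag(\mu_1,\ldots,\mu_n)$. Now $F$ is a first integral if
$F\circ P=F$, and $m(P)$ is defined as before. The weight of
$x^{\mathbf k}$ is $\mu^{\mathbf k}$, and resonant functions are defined
with these weights. Let $r(P)$ be the rank of
$\Xi=\{\mathbf k\in\Z^n:\mu^{\mathbf k}=1\}$. The bound $m(P)\le r(P)$
is proved in \cite{CLZ} for Poincar\'e maps, and by Ferragut, Gasull and
Zhang \cite{FGZ} in general.

\begin{theorem}\label{t4}
For every such diffeomorphism $P$ the following statements hold.
\begin{itemize}
\item[$(a)$] After a convergent near--identity change, all the generalized
rational first integrals of $P$ are resonant.
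\item[$(b)$] $m(P)\le r(P)-\varepsilon(B)$, and equality holds for
$P(x)=Bx$.
\item[$(c)$] $m(P)=r(P)$ if and only if, after a convergent
near--identity change, all the monomials $y^{\mathbf k}$ with
$\mathbf k\in\Xi$ are first integrals.
\end{itemize}
\end{theorem}

Independent first integrals near a periodic orbit restrict to independent
first integrals of its Poincar\'e map. So Theorem \ref{t4} also improves
\cite[Theorem 3]{CLZ}.

The main new tool is Lemma \ref{l7}. It implies that an analytic ideal
which is invariant under a diagonal group in some formal coordinates is
also invariant in some convergent ones. For ideals generated by algebraic
power series this is a theorem of Hauser and M\"uller \cite{HM89}; see
also Schulze \cite{Sc}, who treats formal and algebraic germs. The norms
in our proof come from the division theorem of Grauert, Hironaka and
Galligo \cite{Gr,Ga}. Their use in nonlinear problems on power series
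follows Hauser and M\"uller \cite{HM94}. All our coordinates are complex;
we do not discuss whether they can be chosen real for a real system.

Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s2}--\ref{s5}.
Section \ref{s6} shows by examples that several natural strengthenings of
them are false.

\section{Proof of Theorem \ref{t1}}\label{s2}

We first prove three lemmas on power series, in which the differential
system plays no role. Let $\hO=\C[[x]]$, with maximal ideal $\mm$. Besides
standard local algebra, we use the following classical fact \cite{IY}: a
formal diffeomorphism with unipotent linear part is the time--one map of a
formal vector field with nilpotent linear part, and this field has order
at least two if the diffeomorphism is near--identity.

Fix $p\ge1$ and a Lie subalgebra $\hh\subset\mathfrak{gl}_p(\C)$. Let
$\kk$ be the Lie algebra of the operators $\xi=v+M$ on $\hO^p$, where $v$
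is a formal vector field acting componentwise and $M\in\hh\otimes\hO$. Let
$\kk_1\subset\kk$ consist of those for which $v$ has order at least two
and $M(0)=0$. The elements of $\kk_1$ raise the order of a series, and
$\K=\exp\kk_1$ is a group by the Baker--Campbell--Hausdorff formula. Since
$\hh\otimes\mm$ is an ideal of $\kk_1$, the elements of $\K$ are exactly
the operators
\begin{equation}\label{e3}
\gamma F=e^{M}\,(F\circ\phi),\qquad M\in\hh\otimes\mm,
\end{equation}
with $\phi$ a formal near--identity map. We call $\gamma$ {\it convergent}
if $\phi$ and $M$ converge. A product of convergent elements is
convergent.

Order the monomials $x^\alpha e_i$ of $\hO^p$ according to the
lexicographic order of $(|\alpha|,i,\alpha_1,\ldots,\alpha_n)$. For
$g\ne0$ let $\ini(g)$ be the smallest monomial occurring in $g$. For
$F\in\hO^p$ set
\[
E(F)=\{\ini(\xi F):\ \xi\in\kk,\ \xi F\ne0\}.
\]

\begin{lemma}\label{l5}
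Let $F\in\hO^p$ and $\gamma\in\K$. Then $E(\gamma F)=E(F)$. If
$\gamma F\ne F$, then $\ini(\gamma F-F)\in E(F)$.
\end{lemma}

\begin{proof}
Write $\gamma=e^\xi$ with $\xi\in\kk_1$, and put
$\gamma^*=\sum_{j\ge0}\xi^j/(j+1)!$. Both $\gamma$ and $\gamma^*$ differ
from the identity by an operator that raises the order, so they preserve
initial monomials. We have
$\gamma^{-1}\kk\gamma=e^{-\mathrm{ad}\,\xi}\,\kk=\kk$. Hence
$\kk(\gamma F)=\gamma(\kk F)$, which gives the first claim. The second
follows from $\gamma F-F=\gamma^*(\xi F)$.
\end{proof}

By Dickson's lemma there is an integer $d\ge1$ such that every monomial of
$E(F)$ is a multiple of a monomial of $E(F)$ of degree at most $d$. By
Lemma \ref{l5} the same $d$ serves for the whole $\K$--orbit of $F$.

\begin{lemma}\label{l6}
Let $F\in\OO^p$ and $N>2d$. There is a convergent $\gamma\in\K$ of the form
\eqref{e3}, with $\phi-\mathrm{id}$ and $M$ of order at least $N-d$, such
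that $\gamma F-F$ has order at least $N$ and no monomial of $E(F)$ of
degree at least $N$ occurs in $\gamma F$.
\end{lemma}

\begin{proof}
We may assume that $E(F)$ is not empty. Let $b_1,\ldots,b_l$ be its
monomials of degree at most $d$. Choose $\xi_j=v_j+M_j\in\kk$ with
\[
\xi_jF=b_j+h_j,
\]
where all the monomials of $h_j$ are larger than $b_j$. Truncating $v_j$
and $M_j$ at degree $d$ does not change the terms of $\xi_jF$ of degree at
most $d$. So we may take $v_j$ and $M_j$ polynomial, and then $h_j$
converges.

For $\rho,\delta\in(0,1)$ define norms on scalar series
$q=\sum q_\alpha x^\alpha$ and on vectors $g=(g_1,\ldots,g_p)$ by
\[
\|q\|=\sum_\alpha|q_\alpha|\,\rho^{|\alpha|}\,
\delta^{\,\sum_i\alpha_i(d+1)^{n-i}},\qquad
\|g\|=\sum_{i=1}^p\delta^{\,i(d+1)^n}\|g_i\|.
\]
They are submultiplicative, and a series of finite norm converges. Among
monomials of a fixed degree at most $d$, a larger monomial carries a
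strictly higher power of $\delta$. Hence we can fix $\delta$ so that, for
all $j$ and $\rho$, the part of $h_j$ of degree $\deg b_j$ has norm at most
$\|b_j\|/8$. The rest of $h_j$ has norm $O(\rho^{1+\deg b_j})$. So for all
small $\rho$,
\begin{equation}\label{e4}
\|h_j\|\le\tfrac14\|b_j\|,\qquad j=1,\ldots,l.
\end{equation}
The constants $C$, $C_0$ and $\eta$ below do not depend on $\rho$.

Let $E_N$ be the set of monomials of $E(F)$ of degree at least $N$. Let
$\Pi$ be the projection that keeps only these monomials; it does not
increase norms. Let $\mathcal B$ be the Banach space of the series of
finite norm supported on $E_N$. By assigning each monomial of $E_N$ to the
first $b_j$ dividing it, we write every $\zeta\in\mathcal B$ as
\begin{equation}\label{e5}
\zeta=\sum_jq_j(\zeta)\,b_j,\qquad\text{with}\quad
\sum_j\|q_j(\zeta)\|\,\|b_j\|=\|\zeta\|.
\end{equation}
Each $q_j(\zeta)$ is linear in $\zeta$ and has order at least
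$N-d\ge2$. Put
\[
v(\zeta)=\sum_jq_j(\zeta)v_j,\qquad M(\zeta)=\sum_jq_j(\zeta)M_j,\qquad
z(\zeta)=(v(\zeta),M(\zeta)).
\]
If $\|z\|$ denotes the sum of the norms of the entries of $z$, then
$\|z(\zeta)\|\le C\rho^{-d}\|\zeta\|$.

The expression
\[
\Psi(x,z)=e^MF(x+v)-F(x)-DF(x)v-MF(x),\qquad z=(v,M),
\]
is a convergent power series in $(x,z)$, and all its terms have degree at
least two in $z$. By submultiplicativity there is $\eta>0$ such that, for
small $\rho$ and all series $z,z'$ of norm at most $\eta$,
\begin{equation}\label{e6}
\|\Psi(x,z)-\Psi(x,z')\|\le C(\|z\|+\|z'\|)\,\|z-z'\|.
\end{equation}
Let $\gamma_\zeta\in\K$ be given by $\phi=\mathrm{id}+v(\zeta)$ and
$M=M(\zeta)$. Then
\begin{equation}\label{e7}
\gamma_\zeta F=F+\zeta+\sum_jq_j(\zeta)h_j+\Psi(x,z(\zeta)).
\end{equation}
So $\Pi\gamma_\zeta F=0$ if and only if $\zeta$ is a fixed point of
\[
\Theta(\zeta)=-\Pi\Big(F+\sum_jq_j(\zeta)h_j+\Psi(x,z(\zeta))\Big).
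\]

Choose $C_0>0$ with $\|\Pi F\|\le C_0\rho^N$ for small $\rho$, and consider
the ball $\|\zeta\|\le2C_0\rho^N$ in $\mathcal B$. On it
$\|z(\zeta)\|\le C\rho^{N-d}\le\eta$. By \eqref{e4} and \eqref{e5}, the
linear map $\zeta\mapsto\sum_jq_j(\zeta)h_j$ has norm at most $1/4$. By
\eqref{e6}, the map $\zeta\mapsto\Psi(x,z(\zeta))$ has Lipschitz constant
at most $C\rho^{N-2d}$ on the ball. Since $N>2d$, this is at most $1/4$
for small $\rho$. Thus $\Theta$ has Lipschitz constant at most $1/2$, and
$\|\Theta(0)\|\le C_0\rho^N$. So $\Theta$ is a contraction of the ball into
itself, and it has a fixed point $\zeta$.

The element $\gamma=\gamma_\zeta$ is convergent and $\Pi\gamma F=0$. In
\eqref{e7} the series $\zeta$ and $q_j(\zeta)h_j$ have order at least $N$,
and the last term has order at least $2(N-d)>N$. This proves the lemma.
\end{proof}

Now let $\mathcal D$ be any set of pairs $(T,R)$ of invertible diagonal
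matrices, of sizes $n$ and $p$, such that $R\hh R^{-1}=\hh$. We call
$F\in\hO^p$ {\it symmetric} if $F(Tx)=RF(x)$ for all $(T,R)\in\mathcal D$.

\begin{lemma}\label{l7}
Let $F\in\OO^p$, and suppose that $\widehat\gamma F$ is symmetric for some
$\widehat\gamma\in\K$. Then $\gamma F$ is symmetric for some convergent
$\gamma\in\K$. The coordinate change of $\gamma$ can be chosen to agree
with that of $\widehat\gamma$ up to any prescribed order $k$.
\end{lemma}

\begin{proof}
Put $\widehat F=\widehat\gamma F$ and $E=E(F)$, and fix $N>2d+k$.
Truncating the map and the matrix of $\widehat\gamma$ at degree $N$ gives
a convergent $\gamma_0\in\K$ such that $\gamma_0F-\widehat F$ has order at
least $N$. By Lemma \ref{l5}, $E(\gamma_0F)=E$. Apply Lemma \ref{l6} to
$\gamma_0F$, call the resulting element $\gamma_1$, and set
$\gamma=\gamma_1\gamma_0$ and $F_1=\gamma F$. Then the coordinate change of
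$\gamma$ has the required jet, $F_1-\widehat F$ has order at least $N$, and
no monomial of $E$ of degree at least $N$ occurs in $F_1$.

Let $(T,R)\in\mathcal D$ and define $\theta g=R^{-1}g(Tx)$. The operator
$\theta$ multiplies each monomial by a non--zero constant, fixes
$\widehat F$, and satisfies $\theta\K\theta^{-1}=\K$. Write
$F_1=\gamma'\widehat F$ with $\gamma'\in\K$. Then
\[
\theta F_1=(\theta\gamma'\theta^{-1})\widehat F\in\K F_1.
\]
Suppose that $\theta F_1\ne F_1$, and let $b=\ini(\theta F_1-F_1)$. By
Lemma \ref{l5}, $b\in E$. We have $\deg b\ge N$, because
$\theta\widehat F=\widehat F$ and $F_1-\widehat F$ has order at least $N$.
Finally $b$ occurs in $F_1$, because $\theta$ only rescales monomials. This
contradicts the choice of $F_1$. Hence $F_1$ is symmetric.
\end{proof}

We return to system \eqref{e1}. Fix a formal near--identity map
$\widehat\phi$ that transforms $\X$ into a normal form $\widehat\X$. For a
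series, or a vector of series, $g$, let $g_w$ be the sum of its terms of
weight $w$. If $g$ converges, so does $g_w$. A vector is called
$\lambda$--homogeneous if $g=g_w$ for some $w$. On $\hO/\mm^j$ the
operator $\widehat\X-\X_s$ is nilpotent and commutes with $\X_s$.
Therefore
\begin{equation}\label{e8}
\text{modulo }\mm^j,\text{ the projection }g\mapsto g_w
\text{ is a polynomial in }\widehat\X.
\end{equation}
It is also a polynomial in $\X_s$ modulo $\mm^j$.

The next two lemmas provide the formal solutions to which Lemma \ref{l7}
will be applied. They are variants of known formal results
\cite{Wa,LWZ,Zu18}.

\begin{lemma}\label{l8}
Let $L\ne0$ be a submodule of $\OO^q$ with $\X L\subset L$, where $\X$ acts
componentwise. There are generators $g_1,\ldots,g_s$ of $L$ and a matrix
$M\in\mathfrak{gl}_s(\C)\otimes\mm$ such that each vector
$\sum_j(e^M)_{ij}\,(g_j\circ\widehat\phi)$ is $\lambda$--homogeneous. If
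$L$ has a single generator, we can take $s=1$ and $g_1$ equal to it.
\end{lemma}

\begin{proof}
Let $\widehat L$ be the $\hO$--module generated by the vectors
$g\circ\widehat\phi$ with $g\in L$. It is invariant under $\widehat\X$. By
Krull's theorem all submodules of $\hO^q$ are closed in the $\mm$--adic
topology. So \eqref{e8} shows that $g_w\in\widehat L$ whenever
$g\in\widehat L$. The submodule generated by the $\lambda$--homogeneous
elements of $\widehat L$ is then dense and closed in $\widehat L$, and so
it equals $\widehat L$. By Nakayama's lemma $\widehat L$ has a minimal
system of $\lambda$--homogeneous generators.

A minimal system of generators $g_1,\ldots,g_s$ of $L$ gives another
minimal system $g_j\circ\widehat\phi$ of $\widehat L$. The two systems
differ by an invertible matrix $U$ over $\hO$. A constant linear change of
the $g_j$ makes $U(0)$ the identity, and we take $M=\log U$. If $s=1$ we
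divide $U$ by $U(0)$ instead.
\end{proof}

\begin{lemma}\label{l9}
Every Darboux first integral can be written in the form \eqref{e2} so that,
for suitable $\beta_0,\ldots,\beta_s\in\mm$, the series
\[
\widehat G_i=e^{\beta_i}(G_i\circ\widehat\phi),\quad
\widehat H=e^{\beta_0}(H\circ\widehat\phi),\quad
\widehat G=e^{\beta_0}(G\circ\widehat\phi)-\widehat H\sum_{i=1}^sa_i\beta_i
\]
are $\lambda$--homogeneous, and the last two have the same weight.
\end{lemma}

\begin{proof}
After absorbing units into the exponential, we may assume that the $G_i$
are irreducible and pairwise coprime, that all $a_i\ne0$, and that $G$ and
$H$ are coprime. The form
\[
\omega=\frac{d\Phi}{\Phi}=\sum_ia_i\frac{dG_i}{G_i}+d\Big(\frac GH\Big)
\]
is closed and $\omega(\X)=0$. So its Lie derivative $\mathcal L_\X\omega$
vanishes. Let $h$ be the least common denominator of the coefficients of
$\omega$. The form $(\X h)\,\omega=\mathcal L_\X(h\omega)$ is analytic, so
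$h$ divides $\X h$. It follows that every irreducible factor $g$ of $h$
divides $\X g$. Along each irreducible factor of $H$ the form $d(G/H)$ has
a pole of order at least two, which the logarithmic terms cannot cancel.
So these factors and all the $G_i$ divide $h$. Thus the ideals $(G_i)$ and
$(H)$ are invariant, and Lemma \ref{l8} gives $\beta_0,\ldots,\beta_s$ such
that $\widehat G_i$ and $\widehat H$ are $\lambda$--homogeneous. Let $w_0$
be the weight of $\widehat H$.

We use the following remark. If $g\ne0$ is $\lambda$--homogeneous of weight
$w$ and $\widehat\X g=\kappa g$ with $\kappa\in\hO$, then $\kappa$ has
weight $0$ and $\kappa(0)=w$. The first claim holds because $\widehat\X$
preserves weights. For the second, the lowest degree part of $g$ is an
eigenvector of the linear part of $\widehat\X$ with eigenvalue $\kappa(0)$,
and $w$ is the only eigenvalue on polynomials of weight $w$.

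Write $\widehat\X\widehat G_i=\kappa_i\widehat G_i$ and
$\widehat\X\widehat H=\kappa_0\widehat H$. Since
$\widehat\phi^*\omega=\sum_ia_i\,d\widehat G_i/\widehat G_i
+d(\widehat G/\widehat H)$, the equation $\omega(\X)=0$ becomes
\[
(\widehat\X-\kappa_0)\widehat G=-\widehat H\sum_{i=1}^sa_i\kappa_i.
\]
The right hand side has weight $w_0$. Hence
$\widehat\X\widehat G_w=\kappa_0\widehat G_w$ for $w\ne w_0$. Since
$\kappa_0(0)=w_0$, the remark forces $\widehat G_w=0$ for these $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose maximal functionally independent families $F_1,\ldots,F_m$ of
generalized rational first integrals and $\Phi_1,\ldots,\Phi_q$ of Darboux
first integrals. To each of these functions, and to each given non--zero
ideal, we attach a vector of convergent series and a Lie algebra of
matrices.
\begin{itemize}
\item For an ideal we take the vector of generators given by Lemma
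\ref{l8}, and the algebra $\mathfrak{gl}_s(\C)$.
\item For $F_j=G/H$ with $G,H$ coprime we take the vector $(G,H)$ and the
scalar matrices. The identity $H\,\X G=G\,\X H$ shows that the module
$\OO\cdot(G,H)$ is invariant, so Lemma \ref{l8} applies to it.
\item For $\Phi_j$, written as in Lemma \ref{l9}, we take the vector
$(G_1,\ldots,G_s,G,H)$ and the abelian algebra of the linear maps
\[
(z_1,\ldots,z_s,z,z')\mapsto
\Big(\beta_1z_1,\ldots,\beta_sz_s,\
\beta_0z-z'\sum_{i=1}^sa_i\beta_i,\ \beta_0z'\Big),\quad\beta_i\in\C.
\]
\end{itemize}
In each case an operator \eqref{e3} sends the vector to one that represents
the same ideal or function, written in the new coordinates.

Let $F\in\OO^p$ be the concatenation of these vectors, and let $\hh$ be the
direct sum of these algebras. By Lemmas \ref{l8} and \ref{l9} there is
$\widehat\gamma\in\K$, with coordinate change $\widehat\phi$, such that the
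entries of $\widehat\gamma F$ are $\lambda$--homogeneous. Let
$w_1,\ldots,w_p$ be their weights; the two entries coming from a pair
$(G,H)$ have equal weights. With $W=\diag(w_1,\ldots,w_p)$, the matrices
$e^{tW}$ therefore normalize $\hh$. We apply Lemma \ref{l7} with
\[
\mathcal D=\{(e^{tA_s},e^{tW}):\ t\in\C\}.
\]
A vector is symmetric exactly when its $i$--th entry is
$\lambda$--homogeneous of weight $w_i$ for every $i$. We obtain a
convergent change $x=\phi(y)$, with the prescribed jet, after which $(c)$
holds, $\X_sF_j=0$, and $\X_s\Phi_j/\Phi_j$ is constant for all $j$. From
now on we work in the coordinates $y$.

Let $G/H$ be any generalized rational first integral. By maximality its
differential is a combination of $dF_1,\ldots,dF_m$ with meromorphic
coefficients, so $\X_s(G/H)=0$. It follows that $H\,\X_s^jG=G\,\X_s^jH$ for
all $j\ge0$. Modulo any power of $\mm$ the projections on the weights are
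polynomials in $\X_s$. Hence $HG_w=GH_w$ for all $w$. Choosing $w$ with
$H_w\ne0$ we get $G/H=G_w/H_w$, and $(a)$ is proved.

Put $\omega_j=d\Phi_j/\Phi_j$. These forms are closed and
$\omega_j(\X_s)$ is constant, so $\mathcal L_{\X_s}\omega_j=0$. If $\Phi$ is
any Darboux first integral, then $\omega=d\Phi/\Phi=\sum_jR_j\omega_j$ with
meromorphic $R_j$. Applying $\mathcal L_\X$ gives
$\sum_j(\X R_j)\,\omega_j=0$, so $\X R_j=0$. By $(a)$, $\X_sR_j=0$. Hence
$d(\omega(\X_s))=\mathcal L_{\X_s}\omega=0$, which is $(b)$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

We use the coordinates of Theorem \ref{t1}. Let
$\mathbf k_1,\ldots,\mathbf k_r$ be a basis of $\Lambda$. Suppose that
$a\in\C^n$ satisfies $\langle a,\mathbf k\rangle=0$ for all
$\mathbf k\in\Lambda$. Then the field $\sum_ia_iy_i\partial_{y_i}$
multiplies all the monomials of a given weight by the same number, so it
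annihilates every resonant function. At a generic point these fields span
a space of dimension $n-r$, whose annihilator has the basis
$d(y^{\mathbf k_1}),\ldots,d(y^{\mathbf k_r})$. So the differential of
every first integral lies in the span of these $r$ forms, and
$m(\X)\le r$.

If $m(\X)=r$, the differentials of the first integrals fill this span. Then
$\X(y^{\mathbf k_j})=0$ for all $j$, and so $\X(y^{\mathbf k})=0$ for all
$\mathbf k\in\Lambda$. The converse is clear. This proves $(b)$.

An analytic first integral is annihilated by $\X_s$, so its exponents lie
in $\Lambda_+$. The same argument, with $r_+$ linearly independent elements
of $\Lambda_+$ in place of the $\mathbf k_j$, proves $(c)$.

If $A$ is diagonalizable, $(a)$ is now clear. Otherwise we order the Jordan
blocks so that $(Ay)_1=\lambda_1y_1$ and $(Ay)_2=\lambda_1y_2+y_1$. The
monomial $\tau=y_2/y_1$ is resonant. It is not a first integral, because
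\[
y_1\,\X y_2-y_2\,\X y_1=y_1^2+O(|y|^3).
\]
By $(b)$ we get $m(\X)\le r-1$.

For the linear system $\dot y=Ay$ we have $\dot\tau=1$. Hence the rational
functions $z=\exp(-\tau A_n)y$ satisfy $\dot z=A_sz$, and $z_2=0$. Since
$y=\exp(\tau A_n)z$, the $n$ functions $\tau$ and $z_i$, $i\ne2$, are
functionally independent. The monomials $z^{\mathbf k}$ with
$\mathbf k\in\Lambda$ and $k_2=0$ are first integrals. Their exponents form
a lattice of rank $r-1$, because $(-1,1,0,\ldots,0)\in\Lambda$. So the bound
is attained.\qed

\section{Proof of Theorem \ref{t3}}\label{s4}

If $A_s=0$, the system is already in normal form. So assume $A_s\ne0$.
Write $\X=g\mathcal Y$, where the components of $\mathcal Y$ have no common
factor. The ideal $(g)$ is invariant, since $\X g=(\mathcal Yg)\,g$. We
apply Theorem \ref{t1} with this ideal. In the new coordinates $(g)$ is
generated by $\lambda$--homogeneous series, hence by one of them. So we may
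assume that $g$ is $\lambda$--homogeneous. The logarithmic differentials
$\omega_1,\ldots,\omega_{n-1}$ of the given Darboux first integrals satisfy
$\mathcal L_{\X_s}\omega_j=0$.

Let $L$ be the module of the analytic vector fields that are divisible by
$g$ and annihilated by all the $\omega_j$. Both conditions are preserved by
$[\X_s,\cdot\,]$. Since the $\omega_j$ are independent and the components
of $\mathcal Y$ have no common factor, $L=\OO\cdot\X$.

Let $\X_0$ be the sum of the monomial terms of $\X$ that commute with
$\X_s$. It is a convergent vector field in normal form, with linear part
$A$. Modulo any power of $\mm$, the projection $\X\mapsto\X_0$ is a
polynomial in the operator $[\X_s,\cdot\,]$. By Krull's theorem
$\X_0\in L$, that is, $\X_0=u\X$ with $u\in\OO$. Comparing linear parts
gives $u(0)=1$.\qed

\section{Proof of Theorem \ref{t4}}\label{s5}

By the Poincar\'e--Dulac theorem for maps \cite{IY}, a formal
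near--identity change transforms $P$ into a map $\widehat P$ commuting with
$B_s$. On $\hO/\mm^j$ the semisimple part of $g\mapsto g\circ\widehat P$ is
$g\mapsto g\circ B_s$. So \eqref{e8} holds for this operator and the
weights $\mu^{\mathbf k}$. Therefore Lemma \ref{l8} holds, with the same
proof, for modules invariant under composition with $P$.

Let $F_j=G_j/H_j$, $j=1,\ldots,m$, be a maximal functionally independent
family of first integrals, with $G_j,H_j$ coprime. From
$(G_j\circ P)H_j=(H_j\circ P)G_j$ we see that the module
$\OO\cdot(G_j,H_j)$ is invariant. Let $w_j$ be the weight of its
homogeneous formal generator. We apply Lemma \ref{l7} to the concatenation
of the pairs $(G_j,H_j)$. The algebra $\hh$ acts by scalars on each pair,
and $\mathcal D$ consists of the single pair
$(B_s,\diag(w_1,w_1,\ldots,w_m,w_m))$. We obtain convergent coordinates $y$
in which $F_j\circ B_s=F_j$ for all $j$.

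The map $U=P\circ B_s^{-1}$ preserves every $F_j$ and has unipotent linear
part. Write it as the time--one map of a formal field $v$ with nilpotent
linear part. We claim that a generalized rational function $F=G/H$
satisfies $F\circ U=F$ if and only if $vF=0$. Indeed, each Taylor
coefficient of
\[
H\,e^{tv}G-G\,e^{tv}H
\]
is a polynomial in $t$. If $F\circ U=F$, these polynomials vanish at all
positive integers, hence identically, and differentiating at $t=0$ gives
$vF=0$. Conversely, $vF=0$ gives $H\,v^iG=G\,v^iH$ for all $i$, and so
$F\circ U=F$.

In particular $vF_j=0$ for all $j$. By the claim,
\begin{equation}\label{e9}
F\circ U=F\quad\text{whenever $dF$ lies in the span of }dF_1,\ldots,dF_m.
\end{equation}
This applies to every first integral $F=G/H$, and then $P=U\circ B_s$ gives
$F\circ B_s=F$. Hence $H\,(G\circ B_s^i)=G\,(H\circ B_s^i)$ for all
$i\ge0$. As in the proof of Theorem \ref{t1}, it follows that $F=G_w/H_w$
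for some $w$. This proves $(a)$.

As in Section \ref{s3}, the differentials of the first integrals lie in the
span of the forms $d(y^{\mathbf k})$, $\mathbf k\in\Xi$, which has dimension
$r(P)$. So $m(P)\le r(P)$. If equality holds, each $y^{\mathbf k}$ with
$\mathbf k\in\Xi$ is invariant under $U$ by \eqref{e9}. It is also invariant
under $B_s$, hence under $P$. The converse is clear, and $(c)$ is proved.

Statement $(b)$ is now clear for diagonalizable $B$. Otherwise we may assume
that $(By)_1=\mu_1y_1$ and $(By)_2=\mu_1y_2+y_1$. The resonant function
$\tau=\mu_1y_2/y_1$ is not a first integral, since
\[
y_1\,(y_2\circ P)-y_2\,(y_1\circ P)=y_1^2+O(|y|^3).
\]
So $m(P)\le r(P)-1$ by $(c)$. For the linear map write $B=B_se^{\Gamma}$,
with $\Gamma$ nilpotent and commuting with $B_s$. Then
$\tau\circ B=\tau+1$, and $z=e^{-\tau\Gamma}y$ satisfies $z\circ B=B_sz$
and $z_2=0$. As in Section \ref{s3}, the monomials $z^{\mathbf k}$ with
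$\mathbf k\in\Xi$ and $k_2=0$ give $r(P)-1$ functionally independent first
integrals.\qed

\section{Examples}\label{s6}

\noindent{\bf Example 1.} {\it In Theorem \ref{t1}$(a)$ one cannot replace
$A_s$ by $A$.} The system $\dot x_1=x_2^2$, $\dot x_2=x_1$ has the first
integral $3x_1^2-2x_2^3$, whose zero set is a cusp. The first integrals of
the linear system $\dot y_1=0$, $\dot y_2=y_1$ depend only on $y_1$, so
their zero sets are smooth.

\medskip

\noindent{\bf Example 2.} {\it The equality $m(\X)=r$ does not imply that
$\X$ has a convergent normalization, and the factor $u$ in Theorem
\ref{t3} is necessary.} Take an irrational $\alpha>0$ for which there are
infinitely many distinct pairs of positive integers $(p_j,q_j)$ with
$|p_j-\alpha q_j|<1/(p_j+q_j)!$. Put $h=\sum_jx_1^{p_j}x_2^{q_j}$ and
consider
\[
\dot x_1=\frac{x_1}{1+h},\qquad \dot x_2=-\frac{\alpha x_2}{1+h},\qquad
\dot x_3=0.
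\]
Here $m(\X)=r=1$, and $x_3$ and $x_1^\alpha x_2$ are independent Darboux
first integrals. The divergent series
$\psi=\sum_jx_1^{p_j}x_2^{q_j}/(p_j-\alpha q_j)$ solves $\X_s\psi=h$. So the
formal coordinates $(x_1e^\psi,x_2e^{-\alpha\psi},x_3)$ linearize the
system. In any normalizing coordinates, $y_1$ is an eigenfunction with
eigenvalue $1$ of the semisimple part of the operator $\X$, and this
semisimple part does not depend on the coordinates. Hence
$y_1=x_1e^\psi\varphi(x_3)$ with $\varphi(0)=1$. Setting $x_3=0$ shows that
$y_1$ diverges.

\medskip

\noindent{\bf Example 3.} {\it Theorem \ref{t3} fails for Liouvillian first
integrals, and Theorem \ref{t1}$(c)$ fails for infinite families of
ideals.} Euler's system $\dot x_1=x_1^2$, $\dot x_2=x_2-x_1^2$ has the
Liouvillian first integral $x_2e^{1/x_1}+\int e^{1/x_1}dx_1$. Its only
smooth formal invariant curve tangent to the $x_1$--axis is $g=0$, where
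\[
g=x_2-\sum_{k\ge2}(k-1)!\,x_1^k,
\]
and this curve diverges. If $u\X$ were in normal form in convergent
coordinates, then $y_2=0$ would be a convergent curve of this kind, which is
impossible.

Since $\X g=g$, the ideals $I_j=\OO\cap(g\hO+\mm^j)$ are invariant. Suppose
that all of them had $\lambda$--homogeneous generators in the same
convergent coordinates $y$. Then $g\hO=\bigcap_j(g\hO+\mm^j)$ would contain
the part of $g$ of weight $1$, which is $y_2$ times a unit. Again the curve
$g=0$ would converge.

\end{document}
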